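# Root-n inference in sparse generalized additive partial linear models: the exact sparsity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear coefficient of a generalized additive partial linear model with $d\ge n$ correlated covariates, when the nuisance functions have $s$ nonzero components of smoothness $p>3/4$. An asymptotically normal root-$n$ estimator exists if and only if
$$s=o\{n^{(4p-1)/(8p+2)}(\log d)^{-2p/(4p+1)}\}.$$
The usual product-rate theory requires $s=o\{n^{(2p-1)/(4p+2)}\}$. Our estimator is efficient, needs neither $s$ nor $p$, and takes $O(nd\log n)$ operations. For $p>1$ we also find the minimax rate beyond the threshold. Unless the inverse link is affine or exponential, the same threshold holds when the covariate of interest is randomized and the design is known. The algorithm also sorts the components into zero, linear and nonlinear ones at the optimal separation.

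## 1. Introduction

Generalized additive models [Stone (1986), Hastie and Tibshirani (1990)] let each covariate act on the linear predictor through its own smooth function. The generalized additive partial linear model (GAPLM) keeps a linear term for the effect that is to be reported, and uses the smooth functions to adjust for the other covariates. Wang, Liu, Liang and Carroll (2011) proved that the spline quasi-likelihood estimator of the linear coefficient is asymptotically normal when the number of components is fixed. They left open how to treat high-dimensional, collinear covariates, and how to decide automatically which components are linear.

Estimation of a sparse additive function is now well understood [Meier, van de Geer and Bühlmann (2009), Raskutti, Wainwright and Yu (2012), Yu, Levine and Cheng (2019)]. With $s$ components of smoothness $p$ among $d$ covariates, the minimax squared error is $s\{n^{-2p/(2p+1)}+n^{-1}\log d\}$. Wang, Xue, Qu and Liang (2014) allow the dimension of a GAPLM to diverge.

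Inference has been built on these estimation rates, by double selection [Kozbur (2015)], by debiasing [Gregory, Mammen and Wahl (2021), Guo, Yuan and Zhang (2019)] and by orthogonal scores [Chernozhukov et al. (2018)]. For a linear coefficient, the standard requirement is that a product of two estimation errors be $o(n^{-1/2})$. This gives $s=o\{n^{(2p-1)/(4p+2)}\}$. In sparse linear regression the corresponding condition is necessary [Cai and Guo (2017)]. Sharp results for black-box learners [Hu and Simchi-Levi (2026)] do not say what is possible for additive classes.

We show that for additive models this condition is too strong by a power of $n$, and we find the correct one. Put
$$L=\log(nd),\qquad N_p=(n/\sqrt L)^{2/(4p+1)},\qquad \rho=N_p^{-2p}=\sqrt{N_pL}/n. \tag{1}$$
The minimax rate for the coefficient is $n^{-1/2}+s\rho$, and root-$n$ inference is possible exactly when $s\rho=o(n^{-1/2})$. Apart from logarithms, the admissible sparsity rises from $n^{3/10}$ to $n^{7/18}$ when $p=2$, and from $n^{1/6}$ to $n^{3/10}$ when $p=1$.

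The quantity $\rho$ is the squared separation at which one component can be *detected* among $d$. It is known from the Gaussian white noise model, where the components are orthogonal [Ingster and Lepski (2003), Kotekal and Gao (2023)]. A component that is detected can be removed with almost no bias, even if it is too weak to be estimated. The difficulty is to achieve this with unknown correlations, a nonlinear link and a feasible computation.

Our method uses iterative hard thresholding [Blumensath and Davies (2009)] with decreasing thresholds [Ndaoud (2020)]. A block of coefficients is retained according to the inner product of two independent runs, a device familiar from quadratic functionals [Bickel and Ritov (1988)]. Independent fits are then combined in the spirit of double cross-fitting [Newey and Robins (2018)], with a secant step that removes the curvature bias of the link. The lower bound combines the prior used in the detection literature with a confounding construction of the kind in Robins et al. (2009) and Cai and Guo (2017).

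Penalized criteria for separating linear from nonlinear components were given by Zhang, Cheng and Liu (2011) and Lian, Liang and Ruppert (2015). Selection at the detection boundary was studied in white noise by Butucea and Stepanova (2017). We obtain a criterion that reaches separation of order $\rho$ in the GAPLM with a correlated design.

Section 2 specifies the model. Section 3 gives the estimator and the main theorems. Section 4 treats the selection of components, and Section 5 lists what remains open. Proofs are in the Appendix.

## 2. The models

We observe $n$ independent copies of $O=(Y,Z,X)$, where $Z$ is scalar and $X\in[0,1]^d$. Write $T=(Z,X)$. The model is
$$E(Y\mid T)=\mu(m_0),\qquad m_0=\beta_0Z+\eta_0(X),\qquad \eta_0=\eta_{00}+\sum_{k=1}^d\eta_{0k}(X_k), \tag{2}$$
with $\int_0^1\eta_{0k}=0$ for $k\ge1$. The inverse link $\mu$ is known and infinitely differentiable, with $\mu'>0$. Given a smooth positive working variance function $V$, put $w=(\mu')^2/V(\mu)$. We do not assume that $V$ is correct.

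Let $\Gamma=\Gamma_0+\sum_k\Gamma_k(X_k)$, with $\int_0^1\Gamma_k=0$, be the additive function that minimizes $E[w(m_0)\{Z-\Gamma(X)\}^2]$. Define
$$\varepsilon=Y-\mu(m_0),\qquad \widetilde Z=Z-\Gamma(X),\qquad \Omega=E\{w(m_0)\widetilde Z^2\},\qquad \psi=\frac{w(m_0)\widetilde Z\varepsilon}{\Omega\,\mu'(m_0)}.$$
If $\operatorname{var}(Y\mid T)=\sigma^2V\{\mu(m_0)\}$, then $E\psi^2=\sigma^2/\Omega$. This is the variance obtained for fixed $d$, and in exponential families it is the efficiency bound of the additive model [Wang et al. (2011), Cheng, Zhou and Huang (2014)]. Throughout, $M$ is a known constant that bounds $|m_0|$ and $|\Gamma|$.

## 3. Estimation method

### 3.1. Paired thresholding and secant scoring

Fix an order $r\ge3$. Let $\mathcal S_j$ be the piecewise polynomials of degree less than $r$ on $2^j$ equal intervals. Decompose the mean-zero part of $\mathcal S_J$ orthogonally in $L^2[0,1]$ into

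- the linear functions,
- the remaining polynomials, and
- the spaces $\mathcal S_j\ominus\mathcal S_{j-1}$ for $1\le j\le J$.

We use the localized orthonormal bases of Alpert (1993), and call $N=r2^J$ the *resolution*.

Each covariate carries two copies of these spaces, one for $\eta_0$ and one for $\Gamma$. Each copy of each space is a *block* of the coefficient vector $\theta$. The two intercepts and the coefficient of $Z$ are three more blocks. Block $g$ has dimension $N_g$ and weight
$$\omega_g=(\sqrt{N_gL}+L)/n .$$

Let $\Phi(T)$ be the two-row matrix for which $\Phi\theta$ is the fit to $f_0=(m_0,\kappa\Gamma)^{\rm T}$, where $\kappa>0$ is a small constant. In $\Phi$ the spline basis functions are centered at their population means. We write $\widehat\Phi$ for the version centered at sample means.

Let $\chi$ be smooth, with $0\le\chi'\le1$, with $\chi(u)=u$ on $[-M,M]$, and with $\chi'=0$ outside $[-M-1,M+1]$. For $u=(u_1,u_2)$ and $v=u_2/\kappa$, define the score
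$$H(O,u)=\begin{pmatrix}Y-\mu(\chi(u_1))-\{u_1-\chi(u_1)\}\\ \kappa\,[\,w(\chi(u_1))\{Z-\chi(v)\}-\{v-\chi(v)\}\,]\end{pmatrix}.$$
A *gradient step* from $\theta$ with sample size $n'$ takes $2n'$ observations that have not been used before. It computes $\widehat\Phi$ from the first $n'$ of them and returns
$$\theta+\tau P_{n'}\widehat\Phi^{\rm T}H(O,\widehat\Phi\theta),$$
where $P_{n'}$ averages over the others.

The constants $\kappa$, $\tau$, $a\in(0,1)$ and $\lambda\ge1$ are fixed in the Appendix. They depend only on $M$, $r$, $\mu$ and $w$. Put
$$t_*=\Big\lceil\frac{\log n}{\log(1/a)}\Big\rceil,\qquad \lambda_t=\lambda a^{t-t_*-1},\qquad n_j=\Big\lfloor\frac n{40(t_*+1-j)^3}\Big\rfloor .$$

A *mask* is a diagonal 0–1 matrix that retains or deletes whole blocks. Given masks $D_0,D_1,\dots$, a *run* starts at $\theta_0=0$. It obtains $u_j$ by a gradient step from $\theta_j$ with sample size $n_j$, and sets $\theta_{j+1}=D_ju_j$. The estimator is computed in three stages.

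1. **Masks.** For $t=0,\dots,t_*$, use $D_0,\dots,D_{t-1}$ to make two new runs, with outputs $u_t$ and $u_t'$. Let $D_t$ retain block $g$ if and only if
$$\langle u_{t,g},u'_{t,g}\rangle>\lambda_t\omega_g. \tag{3}$$
2. **Fits.** Make a new run up to $\widehat\theta=\theta_{t_*+1}$. Set $\widehat f=(\widehat m,\kappa\widehat\Gamma)^{\rm T}=\widehat\Phi\widehat\theta$, centering with $n_{t_*}$ new observations. Do this three times. Stages 1 and 2 together use fewer than $n/2$ observations.
3. **Secant step.** Let $\bar m_i=\chi(\widehat m_i)$, and let $\widehat\eta_1$ be the additive part of $\widehat m_1$. Write $\mu[y,y']=\int_0^1\mu'\{y+t(y'-y)\}\,dt$. On the other half of the sample compute
$$U=\bar m_1+\frac{Y-\mu(\bar m_1)}{\mu[\bar m_1,\bar m_2]},\qquad \widehat v=w(\bar m_3)\{Z-\chi(\widehat\Gamma_3)\},$$
and then the two ratios
$$\frac{P_{n/2}\,\widehat v\,(U-\widehat\eta_1)}{P_{n/2}\,\widehat vZ},\qquad \frac{P_{n/2}\,\widehat v^{\,2}(U-\bar m_1)^2}{(P_{n/2}\,\widehat vZ)^2}. \tag{4}$$

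We take $n$ even for simplicity. Exchange the two halves and repeat. The averages of the two versions of (4) are $\widehat\beta$ and $\widehat\sigma^2$.

Noise adds a term of order $N_g/n$ to $\|u_{t,g}\|^2$, but it moves the inner product in (3) only by order $\omega_g$. Every run restarts from zero, so its data are independent of the masks it uses. The variable $U$ is the usual working response with the tangent replaced by a chord. Its bias therefore involves the product of two independent errors in place of the square of one.

### 3.2. Assumptions and asymptotic results

We use the following conditions.

**(C1)** $|Z|$, $|m_0|$ and $|\Gamma|$ are at most $M$, and $\Omega\ge1/M$.

**(C2)** For all $h_k\in L^2[0,1]$ with $\int h_k=0$,
$$M^{-1}\sum_k\int h_k^2\le\operatorname{var}\Big\{\sum_kh_k(X_k)\Big\}\le M\sum_k\int h_k^2 .$$

**(C3)** $E\{\exp(|\varepsilon|/M)\mid T\}\le2$ and $\operatorname{var}(Y\mid T)\ge1/M$.

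**(C4)** At most $s$ of the $\eta_{0k}$, and at most $s$ of the $\Gamma_k$, are nonzero for $k\ge1$. Each has Hölder norm of order $p$ at most $M$, where $p\le r$.

**(C5)** $d\ge n$ and $\log d=n^{o(1)}$.

Let $\mathcal P(p,s)$ be the class of laws that satisfy (2) and (C1)–(C4).

**Remark 1.** Condition (C2) is the additive form of a bounded condition number. The bound may be any constant, and neither incoherence nor a joint density is required. For example, (C2) holds for a Gaussian copula when the marginal densities and the eigenvalues of the correlation matrix are bounded away from zero and infinity. Condition (C4) imposes no lower bound on the nonzero components. Its part on $\Gamma$ is the sparse version of condition (C6) of Wang et al. (2011). With $w\equiv1$, that part concerns only the law of $(Z,X)$.

Let $\theta^*$ collect $\beta_0$, the intercepts $E\eta_0$ and $\kappa E\Gamma$, and the $L^2[0,1]$ coefficients of the $\eta_{0k}$ and $\kappa\Gamma_k$. Let $\|\cdot\|_2$ and $\|\cdot\|_4$ be the $L^2$ and $L^4$ norms under the law of $T$. Define
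$$R=\sum_g\min(\|\theta^*_g\|^2,\omega_g)+\|f_0-\Phi\theta^*\|_2^2+L^2/n. \tag{5}$$
Bounds stated in terms of $R$ allow approximate sparsity and unequal smoothness. All asymptotic statements are uniform over the laws that satisfy the stated conditions.

The first theorem shows that a fit differs from the truth by centered noise and a term of squared size $R$.

**Theorem 1.** *Assume (C1)–(C3) and $NRL^{14}\le1$. Each of the three fits can be written as $\widehat f-f_0=\Phi x+b$. Given the masks, the three pairs $(x,b)$ are independent, $Ex=0$ and $\operatorname{cov}(x)\preceq(C/n)I$. With probability $1-O(L^{-4})$,*
$$\|b\|_2^2+\|\Phi x\|_4^4\le CR .$$

The squared error $\|\Phi x\|_2^2$ may be much larger than $R$. The next theorem shows that it does not enter the bias of $\widehat\beta$.

**Theorem 2.** *Under the conditions of Theorem 1,*
$$\widehat\beta-\beta_0=n^{-1}\sum_{i=1}^n\psi(O_i)+O_P(R+n^{-1/2}R^{1/4}),\qquad \widehat\sigma^2=E\psi^2+o_P(1). \tag{6}$$
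*In particular, assume (C1)–(C5) with $p>3/4$, and take $N\asymp\sqrt n\,L^{-15}$. If $s\rho=o(n^{-1/2})$, then*
$$\sqrt n(\widehat\beta-\beta_0)/\widehat\sigma\to\operatorname{Normal}(0,1).$$

This choice of $N$ depends on neither $s$ nor $p$. The third theorem shows that the sparsity condition cannot be weakened.

**Theorem 3.** *Assume (C5) and $p>3/4$, and let $M$ be sufficiently large.*

*(i) There is $c>0$ such that, for $1\le s\le\rho^{-1/2}$ and all large $n$,*
$$\inf_{\widetilde\beta}\sup_{\mathcal P(p,s)}\operatorname{pr}\{|\widetilde\beta-\beta_0|\ge c(n^{-1/2}+s\rho)\}\ge1/4 .$$
*If $p>1$ and $N\asymp N_p$, then $\widehat\beta-\beta_0=O_P(n^{-1/2}+s\rho)$ throughout this range of $s$.*

*(ii) An estimator for which $\sqrt n(\widetilde\beta-\beta_0)$ is asymptotically centered normal with bounded variance, uniformly over $\mathcal P(p,s)$, exists if and only if $s\rho=o(n^{-1/2})$. Equivalently,*
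$$s=o\{n^{(4p-1)/(8p+2)}(\log d)^{-2p/(4p+1)}\}.$$

*(iii) Suppose that $\mu''/\mu'$ is not constant, and take $w\equiv1$. Then (i) and (ii) remain true for the subclass in which $X$ is uniform and $Z$ is an independent fair sign.*

**Remark 2.** The laws used in the lower bounds have two-valued responses. The bounds therefore hold in the fully specified logistic and probit models. The range in (i) is the one in which $s$ barely undetectable components can be added without violating $|m_0|\le M$. It extends beyond the threshold by a power of $n$.

**Remark 3.** The condition on the link in (iii) is exact. If $\mu''/\mu'$ is constant, then $\mu$ is affine or of the form $c_1+c_2e^{c_3u}$. Under randomization, $\beta_0$ is then a smooth function of the two means $E(Y\mid Z=\pm1)$, and is root-$n$ estimable for every $s$. These are the links for which omitted covariates cause no bias [Gail, Wieand and Piantadosi (1984)]. For every other link, knowing the design does not improve the rate.

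## 4. Selection of linear and nonlinear components

### 4.1. The criterion

Call the model *$\delta$-separated* if, for each $k$, both the $L^2[0,1]$ norm of $\eta_{0k}$ and its distance from the linear functions lie in $\{0\}\cup[\delta,\infty)$.

Run stages 1 and 2 with only the first row of $H$, and take two of the resulting vectors, $\widehat\theta^{(1)}$ and $\widehat\theta^{(2)}$. Let $S_k$ be their inner product over the coefficients of $X_k$, up to the first resolution that reaches $N_p$. Let $S_k'$ be the same inner product without the linear coefficient. Declare component $k$

- *nonlinear* if $S_k'>\delta^2/4$;
- *linear* if $S'_k\le\delta^2/4<S_k$;
- *zero* otherwise.

The *iterated criterion* divides the sample into $\lceil\log 2s\rceil$ parts and applies this rule to each part in turn. On each part, every mask is required to retain all blocks of the covariates that the preceding part declared nonzero.

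### 4.2. Sampling properties

**Theorem 4.** *Assume (C1)–(C5) with $p>1$ and $s\le\rho^{-1/2}$, and let the model be $\delta$-separated. There are constants $C,c>0$ with the following properties.*

*(i) If $N\asymp N_p$ and $\delta^2\ge C\rho$, then with probability tending to one at most $Cs\rho/\delta^2$ components are misclassified.*

*(ii) Suppose $s\le n^\nu$ for a fixed $\nu<2p(2p-1)/\{(2p+1)(4p+1)\}$. Let $N$ be the first resolution that reaches $(s/\rho)^{1/(2p)}$. If $\delta^2\ge C\rho\log 2s$, then with probability tending to one the iterated criterion classifies all $d$ components correctly.*

*(iii) If $M$ and $n$ are large and $\delta^2\le c\rho$, no rule makes fewer than $s/2$ errors with probability at least $3/4$ under every $\delta$-separated law in $\mathcal P(p,s)$.*

Thus the number of errors can be made $o(s)$ exactly when $\delta^2/\rho\to\infty$ is allowed by the separation, up to the constant range between $c$ and $C$. Exact recovery costs at most a further factor $\log 2s$.

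### 4.3. Implementation

No optimization problem is solved and no matrix is inverted. In each half of the procedure an observation is used at most once. At any point, at most $r$ basis functions of a block are nonzero, so one observation costs $O(d\log n)$ operations. There are $O(\log^2n)$ gradient steps, each with a further cost $O(dN)$. The total is $O(nd\log n)$, within a logarithmic factor of the cost of reading the data.

## 5. Concluding remarks

The number of nonparametric adjustments that a GAPLM can support is determined by the rate at which components can be detected. This limit is attained, with full efficiency, by a nearly linear-time algorithm.

Several questions remain open. We do not treat $p\le3/4$, or a projection $\Gamma$ that is much more complex than $\eta_0$. We do not know whether the factor $\log 2s$ in Theorem 4(ii) can be removed for this algorithm. The tuning constants and the sample splitting were chosen for the proofs, and we have not studied finite-sample performance.

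## Appendix

We write $P$ for expectation over a new observation and $\|\cdot\|$ for the Euclidean or operator norm. The symbol $\lesssim$ hides constants that depend only on $M,r,p,\mu,w$. The sample size is always taken to be large.

We prove Theorem 1 in a slightly more general form, needed for Theorem 4. A fixed set of *forced* blocks, of total dimension $K_0$, is retained by every mask. These blocks are omitted from the sum in (5), and $L^{14}(K_0/n)^2$ is added to $R$. The proof is unchanged when only the first row of $H$ is used.

### A.1. Technical lemmas

For additive $h$ and a constant $c$, the definition of $\Gamma$ gives
$$Pw(m_0)(cZ+h)^2=c^2\Omega+Pw(m_0)(h+c\Gamma)^2\gtrsim c^2+Ph^2 .$$
Let $\Phi_g$ denote the columns of $\Phi$ in block $g$. The last display, (C2) and the localization of the basis yield
$$\|\Phi\theta\|_2\asymp\|\theta\|,\qquad \|P\Phi^{\rm T}h\|\lesssim\|h\|_2,\qquad \sup_T\operatorname{tr}(\Phi_g^{\rm T}\Phi_g)\lesssim N_g. \tag{7}$$
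In particular $\|\theta^*\|\lesssim1$. Put
$$H_0=H(O,f_0)=(\varepsilon,\kappa w(m_0)\widetilde Z)^{\rm T}.$$
Then $P\Phi^{\rm T}H_0=0$, and $H_0$ is uniformly subexponential given $T$.

We use one concentration inequality. Let $W_i$ be at most $n$ independent centered random vectors whose lengths have subexponential norm at most $B$. Put $\sigma_1^2=\sum E\|W_i\|^2$ and $\sigma_2^2=\sup_{\|v\|=1}\sum E(v^{\rm T}W_i)^2$. Theorem 4 of Adamczak (2008) gives, for $y\ge1$ and with probability at least $1-4e^{-y}$,
$$\Big\|\sum W_i\Big\|\le C(\sigma_1+\sigma_2\sqrt y+By\log n). \tag{8}$$
We take $y$ to be a large multiple of $L$, so the bound is $C(\sigma_1+\sigma_2\sqrt L+BL^2)$. We apply it $O(dL^3)$ times, each time conditionally on data independent of the sum. All these bounds then hold simultaneously with probability at least $1-1/(nd)$.

**Lemma 1.** *Let $\mathcal M(\theta)=\theta+\tau P\Phi^{\rm T}H(O,\Phi\theta)$. The constants $\kappa$ and $\tau$ can be chosen so that, for some $q<1$ and all $\theta$ and $x$,*
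$$\|\mathcal M'(\theta)\|\le q,\qquad \|\mathcal M(\theta+x)-\mathcal M(\theta)-\mathcal M'(\theta)x\|\lesssim\|\Phi x\|_4^2,\qquad \|\mathcal M(\theta^*)-\theta^*\|^2\lesssim R .$$

*Proof.* The matrix $-\partial H/\partial u$ is lower triangular and does not involve $Y$. Its diagonal entries have the forms $\mu'\chi'+1-\chi'$ and $w\chi'+1-\chi'$. They lie between positive constants that do not depend on $\kappa$. Its off-diagonal entry is $O(\kappa)$.

Fix $\kappa$ so small that the symmetric part of this matrix is uniformly positive definite. By (7), $\mathcal M'=I-\tau A$ with $v^{\rm T}Av\ge c\|v\|^2$ and $\|A\|\le C$. Hence
$$\|\mathcal M'\|^2\le1-2\tau c+\tau^2C^2,$$
which is less than one for small $\tau$. The other two bounds follow from (7) and $P\Phi^{\rm T}H_0=0$, because $H$ has bounded first and second derivatives in $u$. ∎

Fix $a\in(q^2,1)$. Constants $C_1$ and $C_2$ will be chosen in Section A.2. The symbol $\lesssim_*$ hides constants that may also depend on $C_1$, $C_2$ and $\lambda$. Define
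$$K=K_0+C_2nR\sqrt N,\qquad \Lambda=KL^3/n_0 .$$
We have $n_0\gtrsim n/L^3$, $R\ge L^2/n$ and $NRL^{14}\le1$. Therefore
$$\Lambda\lesssim_*\sqrt R/L,\qquad L^4\sqrt N(R+\Lambda)\lesssim_*1/L,\qquad (K+N)L^3\le n_0. \tag{9}$$
Also, since a cubic grows more slowly than a geometric sequence,
$$1/n_j\lesssim\lambda_j/(\lambda n). \tag{10}$$

**Lemma 2.** *Let $\theta$ be fixed and supported on blocks of total dimension at most $K$. Put $e=\|\Phi\theta-f_0\|_2$. On the event that the bounds (8) hold, a gradient step from $\theta$ with sample size $n_j$ returns*
$$\mathcal M(\theta)+\tau P_{n_j}\Phi^{\rm T}H_0+\alpha+\gamma,$$
*where*
$$\|\alpha\|^2\lesssim\frac L{n_j}(1+e^2),\qquad \|\gamma_g\|^2\lesssim\frac{N_gL}{n_j}(e^2+\Lambda)\quad\text{for every }g .$$

*Proof.* Write $\widehat\Phi=\Phi+\Delta$. The matrix $\Delta$ does not depend on $T$, and its nonzero entries are, up to sign, averages of centered basis functions. By (7), $\|\theta\|\lesssim1+e$ and $\sup|\Phi\theta|\lesssim\sqrt K(1+e)$. So (8) and (9) give
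$$\|\Delta_g\|^2\lesssim N_gL/n_j,\qquad |\Delta\theta|^2\lesssim(L/n_j)(1+e^2).$$

The function $h=H(O,\widehat\Phi\theta)-H_0$ depends on the observation only through $T$. It satisfies $\|h\|_2\lesssim e+\sqrt\Lambda$ and $\sup|h|\lesssim\sqrt K(1+e)$. Now
$$P_{n_j}\widehat\Phi^{\rm T}H(O,\widehat\Phi\theta)=P_{n_j}\Phi^{\rm T}H_0+P\Phi^{\rm T}h+(P_{n_j}-P)\Phi^{\rm T}h+\Delta^{\rm T}P_{n_j}(H_0+h).$$
By (7), the second term differs from $P\Phi^{\rm T}H(O,\Phi\theta)$ by a vector of norm $\lesssim|\Delta\theta|$. This gives $\alpha$.

Condition on $\Delta$. By (8), block $g$ of the third term has norm
$$\lesssim\sqrt{N_gL/n_j}\,\|h\|_2+\sqrt{N_gK}\,L^2(1+e)/n_j\lesssim\sqrt{N_gL/n_j}\,(e+\sqrt\Lambda).$$
In the same way $|P_{n_j}(H_0+h)|\lesssim e+\sqrt\Lambda$, so the fourth term obeys the same bound. These two terms give $\gamma$. ∎

For given masks, define the noiseless path by $\bar\theta_0=0$ and $\bar\theta_{j+1}=D_j\mathcal M(\bar\theta_j)$. For a run, define the linearized noise by $x_0=0$ and
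$$\xi_j=\mathcal M'(\bar\theta_j)x_j+\tau P_{n_j}\Phi^{\rm T}H_0,\qquad x_{j+1}=D_j\xi_j .$$
Unrolling the recursion gives
$$\xi_j=\tau\sum_{i\le j}Q_{ji}P_{n_i}\Phi^{\rm T}H_0,$$
where the matrices $Q_{ji}$ depend on the data only through the masks. They satisfy $\|Q_{ji}\|\le q^{j-i}$, $Q_{jj}=I$, and $Q_{ji}=Q_{ji}D_i$ for $i<j$. Since $n_j/n_i\lesssim(1+j-i)^3$, for any fixed masks we have
$$E\xi_j=0,\qquad \operatorname{cov}(\xi_j)\preceq(C/n_j)I. \tag{11}$$

**Lemma 3.** *Let $t\le t_*+1$. Fix masks $D_0,\dots,D_{t-1}$ of rank at most $K$, and suppose that $\|\bar\theta_j-\theta^*\|^2\le C_1\lambda_jR$ for $j\le t$. Outside the failure of (8) and an event of probability $O(L^{-5})$, a run has the following properties for $j\le t$. Statements about $\xi_j$ and $u_j$ refer to $j\le t_*$.*

*(a) Let $\mathcal I$ be a union of blocks with $|\mathcal I|\le N$ coordinates, and let $v$ be a vector supported on $\mathcal I$ and independent of the run. Then*
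$$|v^{\rm T}\xi_j|\lesssim\|v\|\sqrt{L/n_j},\qquad \|\xi_{j,\mathcal I}\|^2\lesssim(|\mathcal I|+L)/n_j .$$

*(b) $\|\Phi x_j\|_4^2\le\Lambda$.*

*(c) $\theta_j=\bar\theta_j+x_j+z_j$ and $u_j=\mathcal M(\bar\theta_j)+\xi_j+\zeta_j+\gamma_j$, where*
$$\|z_j\|^2+\|\zeta_j\|^2\lesssim_*\lambda_jR/L,\qquad \|\gamma_{j,g}\|^2\lesssim_*\lambda_j\omega_g/L\quad\text{for every }g .$$

*Part (a) is asserted for the sets $\mathcal I$ and vectors $v$ to which we apply it below.*

*Proof.* (a) Restricted to $\mathcal I$, each summand of $\xi_j$ involves at most $K+N$ columns of $\Phi$. Its subexponential norm is therefore $\lesssim\sqrt{K+N}/n_j$. Apply (8), using (11) and the last inequality in (9).

(b) Fix a value of $T$, and let $v^{\rm T}$ be a row of $\Phi D_{j-1}$. Then $\|v\|^2\lesssim K$. The fourth moment formula for independent sums gives
$$E(v^{\rm T}x_j)^4\lesssim\|v\|^4(n_0^{-2}+Kn_0^{-3})\lesssim(K/n_0)^2 .$$
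Integrate over $T$. By Markov's inequality, (b) fails at step $j$ with probability $O(L^{-6})$.

(c) Apply Lemma 2 at $\theta_j$, obtaining $\alpha_j$ and $\gamma_j$. The decompositions hold with $z_0=0$ and
$$\zeta_j=\mathcal M(\theta_j)-\mathcal M(\bar\theta_j)-\mathcal M'(\bar\theta_j)x_j+\alpha_j,\qquad z_{j+1}=D_j(\zeta_j+\gamma_j).$$
Add and subtract $\mathcal M(\bar\theta_j+x_j)$. Lemma 1 and (b) give
$$\|\zeta_j\|\le q\|z_j\|+C\Lambda+\|\alpha_j\| .$$

Suppose inductively that $\|z_j\|^2\le\lambda_jR$. Then $e_j^2=\|\Phi\theta_j-f_0\|_2^2\lesssim_*\lambda_jR+\Lambda$. By Lemma 2, (9) and (10), for $j<t$,
$$\Lambda^2+\|\alpha_j\|^2+\|D_j\gamma_j\|^2\lesssim_*L\lambda_j/n+\Lambda(\lambda_jR+\Lambda)\lesssim_*\lambda_jR/L .$$
For $j=t$ the same bound holds without the term $\|D_j\gamma_j\|^2$. Hence
$$\|z_{j+1}\|\le q\|z_j\|+C'(\lambda_jR/L)^{1/2}.$$
Since $\lambda_{j+1}=a\lambda_j$ and $q<\sqrt a$, it follows that $\|z_{j+1}\|^2\lesssim_*\lambda_{j+1}R/L$. This closes the induction for large $n$, and also bounds $\zeta_j$. Finally, $N_gL/n_j\lesssim L^4\sqrt N\omega_g$, so (9) gives
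$$\|\gamma_{j,g}\|^2\lesssim_*\omega_gL^4\sqrt N(\lambda_jR+\Lambda)\lesssim_*\lambda_j\omega_g/L. \qquad∎$$

The last lemma is used for the lower bounds. Let $\varphi$ be smooth, compactly supported in $(0,1)$ and odd about $1/2$, with $\int\varphi^2=1$ and $\int x\varphi(x)\,dx=0$. Let $J_p=\lceil N_p\rceil$ and $h=c_0J_p^{-p}$, where $c_0$ is a small constant. Draw a set $S$ of $s$ covariates uniformly at random, draw independent fair signs $\sigma_{kj}$, and put
$$f(X)=\sum_{k\in S}f_k(X_k),\qquad f_k(x)=h\sum_{j=1}^{J_p}\sigma_{kj}\varphi(J_px-j+1).$$
Each $f_k$ has Hölder norm $O(c_0)$, is orthogonal to the linear functions, and has $\int f_k^2=h^2\asymp\rho$. If $s\le\rho^{-1/2}$, then $\sup|f|\lesssim c_0$. For uniform $X$, the law of $f(X)$ is symmetric and does not depend on $S$ or on the signs.

**Lemma 4.** *Assume (C5), $p>3/4$ and $s\le\rho^{-1/2}$. Let $G_{yz}(u)$ be probabilities on a four-point set that are smooth and positive for $u$ near zero. Under $P_f$, let $X$ be uniform and let $\operatorname{pr}(Y=y,Z=z\mid X)=G_{yz}\{f(X)\}$. Under $P_0$, let $X$ and $(Y,Z)$ be independent, with the same marginal laws as under $P_f$. If $c_0$ is small enough, the total variation distance between $P_0^n$ and the mixture $E_fP_f^n$ tends to zero.*

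*Proof.* Let $\pi_{yz}=EG_{yz}(f)$, and let $f'$ be an independent draw from the prior. Then
$$\int\frac{dP_f\,dP_{f'}}{dP_0}=1+\sum_{y,z}\pi_{yz}^{-1}\operatorname{cov}\{G_{yz}(f),G_{yz}(f')\}.$$
Put $\ell=|S\cap S'|$. Let $W$ and $W'$ be the parts of $f$ and $f'$ on $S\cap S'$. The remaining parts are independent of each other and of $(W,W')$, and they have a common law. So each covariance equals $\operatorname{cov}\{\bar G(W),\bar G(W')\}$, where $\bar G$ is an average of shifts of $G_{yz}$.

Reflection within each of the $J_p$ cells shows that $(W,W')$ and $(-W,-W')$ have the same law. Thus the even and odd parts of $\bar G$ contribute separately. The even part is $\bar G(0)+O(u^2)$, and the odd part is $\bar G'(0)u+O(|u|^3)$. Since $EW^4\lesssim\ell^2h^4$, we get
$$\int\frac{dP_f\,dP_{f'}}{dP_0}\le1+c_\ell\frac{h^2}{J_p}\sum_{k\in S\cap S'}\sum_j\sigma_{kj}\sigma'_{kj}+C\ell^2h^4,$$
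where $c_\ell$ is bounded and does not depend on the signs.

Raise this to the power $n$ and average over the signs. With $D$ denoting the chi-squared divergence of the mixture from $P_0^n$,
$$1+D\le E\exp\{C\ell(n^2h^4/J_p+nsh^4)\}.$$
Here $n^2h^4/J_p\le c_0^4L$ and $nsh^4\le n\rho^{3/2}\to0$. The moment generating function of the hypergeometric variable $\ell$ is at most the binomial one. Hence
$$1+D\le\exp\{s^2d^{-1}e^{C'c_0^4L}\}.$$
Finally $s^2\le d^{4p/(4p+1)}$ and $e^L\le d^2$. So $D\to0$ when $c_0$ is small. ∎

### A.2. Proof of Theorem 1

We show by induction on $t$ that
$$\|\bar\theta_t-\theta^*\|^2\le C_1\lambda_tR,\qquad \operatorname{rank}D_j\le K\quad(j<t). \tag{12}$$
For $t=0$ this holds if $C_1\ge\|\theta^*\|^2$, because $\lambda_0R\ge1$.

Assume (12) up to time $t$. Condition on the existing masks and apply Lemma 3 to the two runs of round $t$. We drop the index $t$ from their outputs. Put $\bar u=\mathcal M(\bar\theta_t)$, $y=u-\xi$ and $y'=u'-\xi'$. Then
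$$\langle u_g,u_g'\rangle=\langle y_g,y_g'\rangle+\langle\xi_g,u_g'\rangle+\langle y_g,\xi_g'\rangle .$$
The two runs are independent. By Lemma 3(a) and (10), the last two terms are bounded in absolute value by
$$C\sqrt{L/n_t}\,(\|y_g\|+\|y'_g\|)+C\sqrt{L(N_g+L)}/n_t\le\frac{\|y_g\|^2+\|y_g'\|^2}{20}+\frac{C\lambda_t\omega_g}\lambda .$$
These constants do not depend on $C_1$, $C_2$ or $\lambda$. With $p_g=\|y_g-\bar u_g\|+\|y'_g-\bar u_g\|$, it follows that
$$\big|\langle u_g,u'_g\rangle-\|\bar u_g\|^2\big|\le\tfrac12\|\bar u_g\|^2+3p_g^2+C\lambda_t\omega_g/\lambda. \tag{13}$$

Fix $\lambda\ge\max(1,4C)$. Put $d_g=12(\|\zeta_g\|^2+\|\zeta'_g\|^2)$. By Lemma 3(c), for large $n$,
$$\big|\langle u_g,u'_g\rangle-\|\bar u_g\|^2\big|\le\tfrac12\|\bar u_g\|^2+d_g+\tfrac12\lambda_t\omega_g,\qquad \sum_gd_g\le\lambda_tR .$$
For an unforced block, rule (3) therefore implies
$$g\text{ deleted}\ \Rightarrow\ \|\bar u_g\|^2\le3\lambda_t\omega_g+2d_g,\qquad g\text{ retained}\ \Rightarrow\ \lambda_t\omega_g\le3\|\bar u_g\|^2+2d_g .$$

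Choose $\iota>0$ with $(1+\iota)^2q^2<a$. Write $R_g=\min(\|\theta_g^*\|^2,\lambda_t\omega_g)$. The sum of $R_g$ over the unforced blocks is at most $\lambda_tR$.

For a deleted block,
$$\|\theta^*_g\|^2\le(1+\iota)\|\bar u_g-\theta^*_g\|^2+(1+\iota^{-1})(3R_g+2d_g).$$
This is trivial if $R_g=\|\theta^*_g\|^2$, and otherwise it follows from the first implication. Lemma 1 gives
$$\|\bar u-\theta^*\|^2\le(1+\iota)q^2\|\bar\theta_t-\theta^*\|^2+CR .$$
Summing over blocks, we obtain
$$\|\bar\theta_{t+1}-\theta^*\|^2\le\{(1+\iota)^2q^2C_1+C_0\}\lambda_tR,$$
with $C_0$ independent of $C_1$ and $C_2$. The right side is at most $C_1\lambda_{t+1}R$ once $C_1\ge C_0/\{a-(1+\iota)^2q^2\}$.

For a retained unforced block,
$$\lambda_t\omega_g\le6\|\bar u_g-\theta_g^*\|^2+6R_g+2d_g .$$
This is trivial if $R_g=\lambda_t\omega_g$, and otherwise it follows from the second implication. Summing shows that these blocks have total weight at most $C_2R$, for a constant $C_2$ determined by $C_1$. Since $N_g\le n\sqrt N\omega_g$, the rank of $D_t$ is at most $K$. This completes the induction. There are $O(L)$ runs, so the total failure probability is $O(L^{-4})$. From now on $C_1$, $C_2$ and $\lambda$ are fixed.

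For a final fit take $x=x_{t_*+1}$. The independence of the fits is immediate, and (11) gives the mean and covariance of $x$. By (9), (12) and Lemma 3,
$$\|\Phi x\|_4^4\lesssim R,\qquad \|\widehat\theta-\theta^*-x\|^2\lesssim R. \tag{14}$$
The remainder is
$$b=\Phi(\widehat\theta-\theta^*-x)+(\Phi\theta^*-f_0)+\Delta\widehat\theta,$$
where $\Delta$ is the final centering error. As in Lemma 2, $|\Delta\widehat\theta|^2\lesssim L/n$. Hence $\|b\|_2^2\lesssim R$. ∎

### A.3. Proof of Theorem 2

Consider one of the two halves. By Theorem 1, all three fits have $L^2$ error $O_P(R^{1/4})$. If a function $\phi$ is determined by the masks and by fits other than the $i$th, then (7) and the covariance bound give
$$P(\phi^{\rm T}\Phi x^{(i)})=O_P(n^{-1/2}\|\phi\|_2). \tag{15}$$
The same holds if a coordinate of $x^{(i)}$ is deleted.

Write $U-m_0=\varepsilon/\mu[\bar m_1,\bar m_2]+F$, where $F$ is a function of $T$. The ratio in (4), minus $\beta_0$, equals
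$$(P_{n/2}\widehat vZ)^{-1}P_{n/2}\Big\{\frac{\widehat v\varepsilon}{\mu[\bar m_1,\bar m_2]}+\widehat vF+\widehat v(\eta_0-\widehat\eta_1)\Big\}.$$
Put $v_0=w(m_0)\widetilde Z$. The denominator is $Pv_0Z+O_P(R^{1/4})=\Omega+O_P(R^{1/4})$.

Given the fits, the first summand has mean zero and is within $O_P(R^{1/4})$ of $\Omega\psi$ in $L^2$. The other two summands have $L^2$ norm $O_P(R^{1/4})$. By Chebyshev's inequality, the expansion in (6) will follow from
$$P\widehat v(\eta_0-\widehat\eta_1)=O_P(R+n^{-1/2}R^{1/4}),\qquad P\widehat vF=O_P(R+n^{-1/2}R^{1/4}). \tag{16}$$

*First bound in (16).* Since $v_0$ is orthogonal to additive functions, we may replace $\widehat v$ by $\widehat v-v_0$. By (14), $\widehat\eta_1-\eta_0$ is the sum of two terms. One is the first row of $\Phi x^{(1)}$ without its $Z$ coordinate. The other is a function $b^\circ$, determined by the first fit, with $\|b^\circ\|_2=O_P(\sqrt R)$. By (15), the first term contributes $O_P(n^{-1/2}R^{1/4})$.

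For the second term, Taylor's theorem gives
$$\widehat v-v_0=\phi_0^{\rm T}\Phi x^{(3)}+O(|b^{(3)}|+|\Phi x^{(3)}|^2),$$
with $\phi_0$ nonrandom and bounded. Multiply by $b^\circ$ and integrate. The linear part is $O_P(n^{-1/2}\sqrt R)$ by (15). The rest is $O_P(R)$ by the Cauchy–Schwarz inequality.

*Second bound in (16).* Fix $T$, and write $F=\Psi(y_1,y_2)$ with $y_i=\widehat m_i-m_0$. Explicitly,
$$\Psi=\bar m_1-m_0+\frac{\mu(m_0)-\mu(\bar m_1)}{\mu[\bar m_1,\bar m_2]} .$$
All derivatives of $\Psi$ are bounded, and $\Psi(0,\cdot)=\Psi(\cdot,0)=0$.

Write $y_i=l_i+b_i$, where $l_i$ is the first row of $\Phi x^{(i)}$, and put $r_i=|b_i|+l_i^2$. Then $\|r_i\|_2=O_P(\sqrt R)$. Define
$$\phi(y)=\Psi(y_1,y)-l_1\partial_1\Psi(0,y).$$
We have $\phi(0)=0$. Since every derivative of $\Psi$ in its second argument vanishes when the first argument is zero, $|\phi'|+|\phi''|\lesssim r_1$. Consequently
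$$F=l_1\partial_1\Psi(0,y_2)+l_2\phi'(0)+O(r_1r_2).$$
Here $|\partial_1\Psi(0,y_2)|\lesssim|y_2|$, and $\phi'(0)$ depends only on the first fit. Multiply by the bounded function $\widehat v$ and integrate. By (15), the first two terms contribute $O_P(n^{-1/2}R^{1/4})$. The last contributes $O_P(R)$. This proves (16), and averaging the two halves gives the expansion in (6).

The function $\widehat v(U-\bar m_1)$ is within $O_P(R^{1/4})=o_P(1)$ of $\Omega\psi$ in $L^2$. Also $E\psi^4\lesssim1$ and $E\psi^2\gtrsim1$. This gives the consistency of $\widehat\sigma^2$ and Lyapunov's condition.

Under (C4), a block of a nonzero component has $\|\theta_g^*\|^2\lesssim N_g^{-2p}$. The block sizes grow geometrically, so
$$\sum_g\min(N_g^{-2p},\omega_g)\lesssim\rho+L^2/n$$
for each such component. By (C2), the squared approximation error is $\lesssim sN^{-2p}$. By (C5), $L^2/n=o(\rho)$. Therefore
$$R\lesssim s(\rho+N^{-2p}). \tag{17}$$
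For $N\asymp\sqrt nL^{-15}$ and $p>3/4$, we have $N^{-2p}=o(\rho)$. If $s\rho=o(n^{-1/2})$, then $R=o(n^{-1/2})$ and $NRL^{14}\to0$. The last assertion follows from (6). ∎

### A.4. Proof of Theorem 3

*Upper bounds.* Let $p>1$, $N\asymp N_p$ and $s\le\rho^{-1/2}$. Then (17) gives $R\lesssim s\rho$ and $NR\lesssim N_p^{1-p}$. Thus Theorem 2 applies and yields the upper bound in (i). Sufficiency in (ii) is the last part of Theorem 2.

*Lower bounds.* Let $Z=\pm1$. Let $Y$ take two fixed values that enclose, in their interior, all the means used below. For a link with values in $(0,1)$, these are $0$ and $1$.

Apply Lemma 4 with $Y$ and $Z$ independent given $X$, and with
$$E(Y\mid X)=\mu(f),\qquad E(Z\mid X)=f .$$
Under $P_f$ we have $\beta_0=0$ and $\eta_0=f$. The weight $w(m_0)$ depends only on $X$, so $\Gamma=f$. Under $P_0$,
$$E(Y\mid Z=z,X)=E\{\mu(f)(1+zf)\}.$$
Since $Z$ is binary, this is again a model of the form (2), with $\eta_0$ and $\Gamma$ constant. Its coefficient satisfies
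$$\beta_0\asymp E\{f\mu(f)\}\asymp Ef^2\asymp s\rho .$$
All these laws belong to $\mathcal P(p,s)$ when $M$ is large. By Lemma 4, two values of $\beta_0$ at distance of order $s\rho$ cannot be distinguished.

For the term $n^{-1/2}$, take $\eta_0=0$ and $Z$ a fair sign independent of the uniform $X$. Compare $\beta_0=0$ with $\beta_0=cn^{-1/2}$. For small $c$, the total variation distance between the two samples is at most $1/2$. This proves (i).

For necessity in (ii), suppose $s\rho\gtrsim n^{-1/2}$ along a subsequence. We may replace $s$ by $\min(s,\lfloor\rho^{-1/2}\rfloor)$, which preserves this bound. The two coefficient values above then differ by at least a multiple of $n^{-1/2}$. A uniformly asymptotically normal estimator with bounded variance would lie on the correct side of their midpoint with probability at least $1/2+c$, both under $P_0$ and under every $P_f$. This contradicts Lemma 4.

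For (iii), choose points $u_1$ and $u_{-1}$ at which $\mu''/\mu'$ takes different values. Apply Lemma 4 with $Z$ an independent fair sign and
$$E(Y\mid Z=z,X)=\mu(u_z+f).$$
With $w\equiv1$ we have $\Gamma=0$. Under $P_f$, $\beta_0=(u_1-u_{-1})/2$. The law of $f$ is symmetric and $Ef^4\lesssim(sh^2)^2$. So the linear predictor under $P_0$ is
$$\mu^{-1}\{E\mu(u_z+f)\}=u_z+\frac{\mu''(u_z)}{2\mu'(u_z)}sh^2+O(s^2h^4).$$
Since $sh^2\to0$, the two coefficients again differ by order $s\rho$. The preceding arguments now apply without change. ∎

### A.5. Proof of Theorem 4

(i) Let $\mathcal I$ be the set of coordinates that enters $S_k$ or $S'_k$. Then $|\mathcal I|\lesssim N_p$, so $\sqrt{L(|\mathcal I|+L)}/n\lesssim\rho$. Repeat the derivation of (13), with $\theta^*$ in place of $\bar u$, using (14) and Lemma 3(a). This gives
$$\big|\langle\widehat\theta^{(1)}_{\mathcal I},\widehat\theta^{(2)}_{\mathcal I}\rangle-\|\theta^*_{\mathcal I}\|^2\big|\le\tfrac12\|\theta^*_{\mathcal I}\|^2+C\rho+d_k,\qquad \sum_kd_k\lesssim R .$$
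By separation and the Hölder condition, $\|\theta^*_{\mathcal I}\|^2$ is zero when the tested part of $\eta_{0k}$ vanishes, and is at least $\delta^2-C\rho$ otherwise. When $\delta^2/\rho$ exceeds a large constant, an error at $k$ therefore requires $d_k\ge\delta^2/8$. The number of errors is $\lesssim R/\delta^2$, and $R\lesssim s\rho$ by (17).

(ii) Put $I=\lceil\log 2s\rceil$. Let $e_i$ be the number of errors after part $i$. Initially every component is declared zero, so $e_0\le s$.

Condition on the first $i$ parts and suppose $e_i\le s$. At most $2s$ covariates are forced, so $K_0\le2sN$. At most $e_i$ nonzero components are unforced. On the next part, which has about $n/I$ observations,
$$R\lesssim Ie_i\rho+sN^{-2p}+L^{14}(IsN/n)^2+IL^2/n\lesssim I(e_i+1)\rho .$$
Indeed, $sN^{-2p}\le\rho$ by the choice of $N$, and the bound on $\nu$ gives $(sN/n)^2\le\rho n^{-c}$ for some $c>0$. The last inequality also gives $NR\lesssim In\rho^{3/2}$, so $NRL^{14}\to0$.

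The argument for (i) applies, with $I\rho$ in place of $\rho$. If $\delta^2/(I\rho)$ exceeds a large constant, it gives
$$e_{i+1}\le(e_i+1)/3 .$$
Hence $e_{i+1}\le s$, and $e_I\le1/2+s3^{-I}<1$. The total failure probability is $O(IL^{-4})=o(1)$.

(iii) Use the first construction of Section A.4, and suppose $\delta\le h$. Under $P_0$ every component is zero. Under $P_f$ exactly $s$ components are nonlinear, and the law is $\delta$-separated. Given a rule with the stated accuracy, reject $P_0$ when the rule declares at least $s/2$ components nonzero. This test has both error probabilities at most $1/4$, which contradicts Lemma 4. ∎
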